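# A short proof of the transchromatic isomorphism theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meier, Shi and Zeng proved that, on and above the line of slope 1, the slice spectral sequence of $BP^{((G))}\langle m\rangle$ is a sheared copy of that of $BP^{((G/C_2))}\langle m\rangle$. We give a short proof of the general $RO(G)$-graded form of their theorem. We write the slice tower by a formula that makes sense for any homomorphism $C_2\to G$, injective or not. Geometric fixed points compose this homomorphism with a quotient map, and the two sides of the theorem give the same composite.

## 1. The theorem

We use the regular slice filtration, and write $P_cZ\to Z$ for the slice $c$-connective cover of a $G$-spectrum $Z$. For a virtual representation $W$ of dimension $|W|$, put
$$E^{W,c}(Z)=\underline\pi_W(P_cZ/P_{c+1}Z).$$
This Mackey functor is the $E_2$-term of the slice spectral sequence in stem $W$ and filtration $c-|W|$. The differential $d_r$ goes from $(W,c)$ to $(W-1,c+r-1)$. For classes $x,y$ on the $E_2$-page, "$d_rx=y$" means that both survive to $E_r$ and the equation holds there.

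We regard a Mackey functor for a quotient $G/L$ as one for $G$ by pullback. Its value at a subgroup $H\supseteq L$ is the given value at $H/L$, and its other values are zero.

Fix $1\le k\le n$ and any set $I$ of positive integers. Put
$$q=2^k,\qquad G=C_{2^{n+1}},\qquad K=C_{2q},\qquad \bar G=G/C_q,\qquad \bar K=K/C_q,$$
$$X=BP^{((G))}\langle I\rangle,\qquad Y=BP^{((\bar G))}\langle I\rangle .$$
Here $\langle I\rangle$ denotes the quotient by the orbits of the generators $\bar t_i$ with $i\notin I$. The definition is recalled in §2. For $W\in RO(G)$, put
$$\bar W=W^{C_q},\qquad \mu(W)=\max_{L\subseteq C_q}\ |L|\cdot|W^L|.$$

**Theorem.**

**(a)** There is an equivalence of towers of $G/K$-spectra
$$\Phi^KP_cX\simeq\Phi^{\bar K}P_{\lceil c/q\rceil}Y\qquad(c\in\mathbb Z).$$
Thus geometric fixed points map $E^{W,qa}(X)$ and $E^{\bar W,a}(Y)$ to the same Mackey functor. Say that two classes *correspond* if they have the same image.

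**(b)** Suppose $c>\mu(W)$. If $q\nmid c$, then $E^{W,c}(X)=0$. If $c=qa$, correspondence is an isomorphism $E^{W,qa}(X)\cong E^{\bar W,a}(Y)$. On the boundary $qa=\mu(W)$, every class on either side corresponds to at least one class on the other.

**(c)** A nonzero differential out of $E^{W,c}(X)$ with $c\ge\mu(W)$ has $q\mid c$, and its length is $qr-(q-1)$ for some $r\ge2$.

**(d)** Suppose $qa\ge\mu(W)$, $r\ge2$ and $b=a+r-1$. Let $x\in E^{W,qa}(X)$ correspond to $x'$, and let $y\in E^{W-1,qb}(X)$ correspond to $y'$. Then
$$d_{qr-(q-1)}\,x=y\iff d_r\,x'=y',$$
and one of these differentials is nonzero exactly when the other is.

Parts (b) and (d) identify the two differentials as maps from source modulo kernel to image, even on the boundary. This is the one-to-one correspondence of differentials. The qualification about boundary classes in (b) is also part of the original result [MSZ, Remark 6.8].

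The case $q=2$, $I=\{1,\dots,m\}$, $W\in\mathbb Z$ is the main theorem of Meier–Shi–Zeng [MSZ, Theorem A]. The general case contains their Theorems 4.1 and 6.2. We match the indexing in §5.

### Previous work and what is new

The phenomenon was conjectured by Hill, Hopkins and Ravenel and proved in [MSZ]. Later papers such as [QZ, W] use it, and I know of no other proof.

The proof in [MSZ] first compares the generators $\bar t_i$ for two consecutive groups by a calculation with formal group laws. It then compares the quotient spectra and their monomial filtrations, passes through the slice tower of a pulled-back spectrum, and iterates. To return from geometric fixed points it invokes the Slice Recovery Theorem of the companion paper [MSZ2], which is proved by induction on the pages.

The proof here also uses the monomial filtration and geometric fixed points. It makes two simplifications.

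1. **The tower comparison becomes functoriality.** The whole action of the twisted monoid ring is built from a single $C_2$-map, independent of $G$, and the action of one group element. Part (a) then follows for all $k$ at once (Lemma 1). No formal group calculation, matching of generators, intermediate tower or iteration is needed.
2. **The recovery theorem is not needed.** A differential of any length is one equation in one homotopy group, and in our range geometric fixed points are bijective on that group.

No result of [MSZ] or [MSZ2] is assumed. The connectivity estimate in Lemma 3, which we prove, is that of [MSZ2, Proposition 2.1], based on [HY]. Lemma 2 includes the usual argument of [HHR, §6.1]. The twisted multiplication in (2) is modelled on the twisted cyclic bar construction of [ABGHLM].

## 2. Background

We work in the ∞-categories $\mathrm{Sp}^G$ of genuine $G$-spectra and omit $\Sigma^\infty$ from the notation.

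### Norms and geometric fixed points

Let $f\colon H\to Q$ be a homomorphism of finite groups and $Z$ a pointed $H$-space. Define
$$f_\otimes Z=\{z\colon Q\to Z\mid z(f(h)x)=hz(x)\}\,/\,\{z\text{ taking the base point as a value}\},$$
with $Q$ acting by right translation. If $f$ is injective, this is the norm of $Z$. If $f$ is surjective with kernel $L$, it is $Z^L$.

We use the following standard fact [BH, §9, especially Remark 9.10, and Lemma 4.1].

> The functors $f_\otimes$ extend along $\Sigma^\infty$ to symmetric monoidal functors $\mathrm{Sp}^H\to\mathrm{Sp}^Q$ preserving sifted colimits. In the two cases above, the extensions are $N_H^Q$ and $\Phi^L$. Symmetric monoidal natural equivalences between composites of these functors extend uniquely from pointed spaces to spectra.

Now let $Q$ be abelian and let $p\colon Q\to Q/L$ be a quotient map. The action of an element $g\in Q$ is a symmetric monoidal automorphism of the identity functor of $\mathrm{Sp}^Q$, which we also call $g$. Compatibly with the symmetric monoidal structures, we have
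$$\Phi^Lf_\otimes\simeq(pf)_\otimes,\qquad \Phi^L(g)\simeq p(g).\tag{1}$$
By the quoted fact, it suffices to check this on spaces. There it says that an $L$-invariant function on $Q$ is a function on $Q/L$, and that $g$ acts on $L$-fixed points through $p(g)$.

### The spectra $BP^{((G))}\langle I\rangle$

In the rest of this section, $G$ is any nontrivial cyclic 2-group with a generator $\gamma$. Write $N=N_{C_2}^G$, and let $\rho$ be the regular representation of $C_2$. We recall the definitions from [HHR, §2.4], [BHSZ, §1] and [BHLSZ, §2.1].

Let $R$ be the commutative $C_2$-ring spectrum $MU_{\mathbb R}$, localized at 2, and let $B$ be the $R$-module $BP_{\mathbb R}$. Then $BP^{((G))}=NB$ is an $NR$-module. Homotopy classes of $B\wedge B$ and $NB$ are regarded as classes of $R\wedge R$ and $NR$ through the Quillen splitting $B\to R$.

Let $\bar t_i\in\pi^{C_2}_{(2^i-1)\rho}(B\wedge B)$ be the usual coefficients of the strict isomorphism between the left and right 2-typical orientations. Let $\iota\colon R\to\operatorname{res}^G_{C_2}NR$ be the unit of the norm–restriction adjunction. The generators $\bar t_i^G$ are defined as the same coefficients for the two orientations given by $\iota$ and $\gamma\iota$. In other words,
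$$\bar t_i^G=u_*\bar t_i,\qquad\text{where }u=(\iota,\gamma\iota)\colon R\wedge R\to\operatorname{res}^G_{C_2}NR.$$
This includes $G=C_2$, where $\gamma$ acts by complex conjugation.

Consider the monoid in pointed $C_2$-spaces
$$A_I=\bigwedge_{i\in I}\ \bigvee_{j\ge0}S^{j(2^i-1)\rho}.$$
It is a wedge of spheres $S^{w\rho}$, one for each monomial in the $\bar t_i$ with $i\in I$. We say that the non-base points of such a sphere have *weight* $w$.

Write $A$ for $A_I$ when $I$ consists of all positive integers. Then $A=A_I\wedge A_{I^c}$, and the augmentation $A_{I^c}\to S^0$ gives a monoid map $A\to A_I$. Multiplying the free associative algebra maps on the classes $\bar t_i$ gives a map of associative algebras
$$\tau\colon A\to R\wedge R.$$
It does not depend on $G$.

The twisted monoid ring $NA=S^0[G\cdot\bar t_1^G,G\cdot\bar t_2^G,\dots]$ acts on $NB$ through
$$NA\xrightarrow{\,N(u\tau)\,}N\operatorname{res}^G_{C_2}NR\xrightarrow{\ \epsilon\ }NR,$$
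where $\epsilon$ is the counit. By definition,
$$BP^{((G))}\langle I\rangle=NB\wedge_{NA_{I^c}}S^0\simeq NB\wedge_{NA}NA_I .$$

### Slices

A slice cell of dimension $c$ is $G_+\wedge_HS^{j\rho_H}$, where $\rho_H$ is the regular representation and $j|H|=c$. Write $Z\ge c$ if $Z$ is built by colimits and extensions from slice cells of dimension at least $c$. We use three elementary facts [HHR, §4; U].

- If $Z\ge c$ and $Z'$ is connective, then $Z'\wedge Z\ge c$.
- The smash product of $H\underline{\mathbb Z}_{(2)}$ with a wedge of $c$-dimensional slice cells is a $c$-slice.
- Suppose $Z'\ge c$, and the cofiber of a map $Z'\to Z$ is a finite extension of slices of degree less than $c$. Then this map is the cover $P_cZ\to Z$.

Like the original proof, we also need the Reduction Theorem of Hill–Hopkins–Ravenel, which underlies the description of the $E_2$-pages:
$$NB\wedge_{NA}S^0\simeq H\underline{\mathbb Z}_{(2)}.$$
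See [HHR, Theorem 6.5]. The form stated here is the case of [BHLSZ, Theorem A] in which all generators are killed.

## 3. The towers

Let $Q$ be a finite abelian group, $f\colon C_2\to Q$ **any** homomorphism, and $g\in Q$ **any** element. Since $f_\otimes R$ is commutative, the composite
$$f_\otimes A\xrightarrow{\,f_\otimes\tau\,}f_\otimes R\wedge f_\otimes R\xrightarrow{\,1\wedge g\,}f_\otimes R\wedge f_\otimes R\xrightarrow{\,\text{mult}\,}f_\otimes R\tag{2}$$
is a map of associative algebras. It makes $f_\otimes B$ a right $f_\otimes A$-module.

A non-base point of $f_\otimes A_I$ is a function $z$ on $Q$. Define its *degree* by
$$\deg z=\sum_{x\in Q}\operatorname{weight}z(x).$$
Degrees add under multiplication. So the points of degree at least $c$, together with the base point, form a wedge summand $(f_\otimes A_I)_{\ge c}$ that is an $f_\otimes A$-submodule. Define a tower of $Q$-spectra by
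$$T_c(f,g)=f_\otimes B\wedge_{f_\otimes A}(f_\otimes A_I)_{\ge c}\qquad(c\in\mathbb Z).$$

**Lemma 1.** For a quotient map $p\colon Q\to Q/L$, there is an equivalence of towers
$$\Phi^LT_c(f,g)\simeq T_{\lceil c/|L|\rceil}(pf,p(g)).$$

*Proof.* The functor $\Phi^L$ is symmetric monoidal and preserves colimits, so it preserves relative smash products.

By (1), it carries the $f_\otimes R$-module $f_\otimes B$ to the $(pf)_\otimes R$-module $(pf)_\otimes B$. It also carries each arrow of (2) to the corresponding arrow for $(pf,p(g))$.

On the space $A_I$, the equivalence (1) is the homeomorphism
$$(pf)_\otimes A_I\to(f_\otimes A_I)^L,\qquad z\mapsto z\circ p.$$
Since $\deg(z\circ p)=|L|\deg z$, it identifies the submodule $((pf)_\otimes A_I)_{\ge\lceil c/|L|\rceil}$ with the $L$-fixed points of $(f_\otimes A_I)_{\ge c}$. These identifications commute with the inclusions as $c$ varies. ∎

**Lemma 2.** Let $f\colon C_2\to G$ be the inclusion into a cyclic 2-group with generator $\gamma$. Then $T_\bullet(f,\gamma)$ is the tower $P_\bullet BP^{((G))}\langle I\rangle$.

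*Proof.* Here $f_\otimes=N$. Consider the map of commutative rings $\epsilon\circ Nu\colon NR\wedge NR\to NR$. Its restrictions to the two factors are adjoint to $\iota$ and $\gamma\iota$, so they are $1$ and $\gamma$. Hence (2) is the map $\epsilon\circ N(u\tau)$ of §2, and $T_c=BP^{((G))}\langle I\rangle$ for $c\le0$.

Let $M_c$ be the degree-$c$ summand of $NA_I$. It is a wedge of $c$-dimensional spheres indexed by functions from $G/C_2$ to monomials. If such a function has stabilizer $H$, its sphere is that of a multiple of $\operatorname{Ind}_{C_2}^H\rho=\rho_H$. So $M_c$ is a wedge of $c$-dimensional slice cells.

The monoid $NA$ acts on $(NA_I)_{\ge c}/(NA_I)_{\ge c+1}=M_c$ through its augmentation. By the Reduction Theorem,
$$T_c/T_{c+1}\simeq(NB\wedge_{NA}S^0)\wedge M_c\simeq H\underline{\mathbb Z}_{(2)}\wedge M_c,\tag{3}$$
which is a $c$-slice. Thus, for $c\geq 0$, the quotient $T_0/T_c$ is a finite extension of slices of degree less than $c$.

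Finally, $T_c\ge c$, because it is the realization of a bar construction whose terms $NB\wedge(NA)^{\wedge j}\wedge(NA_I)_{\ge c}$ are all $\ge c$. So $T_c\simeq P_cT_0$. The universal property of the covers makes this an equivalence of towers. ∎

**Proof of (a).** Choose a generator $\gamma$ of $G$. Use its image as the generator of $\bar G$, and let $g$ be its image in $G/K=\bar G/\bar K$. The composites
$$C_2\hookrightarrow G\to G/K\qquad\text{and}\qquad C_2\hookrightarrow\bar G\to\bar G/\bar K$$
are both the trivial homomorphism, which we denote by $0$. Since $|K|=2q$ and $|\bar K|=2$, Lemmas 1 and 2 give equivalences of towers
$$\Phi^KP_cX\simeq T_{\lceil c/(2q)\rceil}(0,g),\qquad \Phi^{\bar K}P_aY\simeq T_{\lceil a/2\rceil}(0,g).$$
The right-hand sides agree when $a=\lceil c/q\rceil$. ∎

## 4. The differentials

For the next lemma, let $K$ be any nontrivial subgroup of a cyclic 2-group $G$. The subgroups not containing $K$ are exactly its proper subgroups. Call this family $\mathcal F$. For a $G$-spectrum $Z$, the geometric fixed point map is
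$$\varphi\colon\underline\pi_WZ\to\underline\pi_W(\widetilde E\mathcal F\wedge Z)\cong\underline\pi_{W^K}\Phi^KZ$$
(see [LMS, II.9]). It is natural in $Z$ and commutes with connecting maps.

**Lemma 3.** Let $Z\ge c$ and $\nu=\max_{L\subsetneq K}|L|\cdot|W^L|$. Then $\varphi$ is surjective if $c\ge\nu$, and bijective if $c>\nu$.

*Proof.* Put $C=S^{-W}\wedge E\mathcal F_+\wedge Z$. There is an exact sequence
$$\underline\pi_0C\to\underline\pi_WZ\xrightarrow{\ \varphi\ }\underline\pi_{W^K}\Phi^KZ\to\underline\pi_{-1}C.$$
The underlying spectrum of $\Phi^LZ$ is $\lceil c/|L|\rceil$-connective, since this holds for slice cells of dimension at least $c$. Hence that of $\Phi^LC$ is $(\lceil c/|L|\rceil-|W^L|)$-connective for $L\subsetneq K$, and it is zero for all other $L$.

These spectra are all $0$-connective if $c\ge\nu$, and all $1$-connective if $c>\nu$. Connectivity is detected on geometric fixed points, by isotropy separation and induction on the group. So $C$ has the same connectivity, and the exact sequence gives the claim. ∎

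Return to the notation of the theorem. For $(G,K,W)$ the threshold $\nu$ is $\mu(W)$. For $(\bar G,\bar K,\bar W)$ it is $|\bar W|$. Note that
$$\mu(W)\ge q|\bar W|,\qquad\mu(W-1)<\mu(W).\tag{4}$$
Put $F_a=\Phi^{\bar K}P_aY$ and $U=W^K=\bar W^{\bar K}$.

**Proof of (b).** By (a), $\Phi^K(P_cX/P_{c+1}X)$ is zero if $q\nmid c$, and is $F_a/F_{a+1}$ if $c=qa$. In the first case, Lemma 3 gives the vanishing. In the second, Lemma 3 and (4) show that both maps
$$E^{W,qa}(X)\xrightarrow{\ \varphi\ }\underline\pi_U(F_a/F_{a+1})\xleftarrow{\ \varphi\ }E^{\bar W,a}(Y)$$
are surjective when $qa\ge\mu(W)$, and bijective when $qa>\mu(W)$. ∎

We recall how the differentials of a tower $P_\bullet$ are defined (compare [CE, XV.7]). For $e>c$, there are a connecting map $\partial$ and a map $j$ induced by $P_e\to P_{c+1}$:
$$\underline\pi_W(P_c/P_{c+1})\xrightarrow{\ \partial\ }\underline\pi_{W-1}(P_{c+1}/P_{e+1})\xleftarrow{\ j\ }\underline\pi_{W-1}(P_e/P_{e+1}).$$
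A class $x$ on the left survives to $E_{e-c+1}$ exactly when $\partial x$ lies in the image of $j$. Its differential is then represented by any preimage. The kernel of $j$ consists of the boundaries of shorter differentials. Thus
$$d_{e-c+1}\,x=y\iff\partial x=jy,\tag{5}$$
and this differential is nonzero exactly when $\partial x\ne0$.

**Proof of (c).** Let $d_{e-c+1}x=y$ be nonzero, with $x\in E^{W,c}(X)$ and $c\ge\mu(W)$. Since $e>\mu(W-1)$ and $y\neq0$, part (b) gives $q\mid e$.

By Lemma 3 and (4), $\varphi$ is injective on $\underline\pi_{W-1}(P_{c+1}X/P_{e+1}X)$. So $\partial\varphi x=\varphi\partial x\ne0$. In particular $\varphi x\neq0$, which forces $q\mid c$. The length $e-c+1$ therefore has the stated form. ∎

**Proof of (d).** By (a), the maps $\varphi$ give a commutative diagram
$$
\begin{array}{ccccc}
E^{W,qa}(X)&\xrightarrow{\ \partial\ }&\underline\pi_{W-1}(P_{qa+1}X/P_{qb+1}X)&\xleftarrow{\ j\ }&E^{W-1,qb}(X)\\
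\big\downarrow&&\big\downarrow{\scriptstyle\cong}&&\big\downarrow\\
\underline\pi_U(F_a/F_{a+1})&\xrightarrow{\ \partial\ }&\underline\pi_{U-1}(F_{a+1}/F_{b+1})&\xleftarrow{\ j\ }&\underline\pi_{U-1}(F_b/F_{b+1})\\
\big\uparrow&&\big\uparrow{\scriptstyle\cong}&&\big\uparrow\\
E^{\bar W,a}(Y)&\xrightarrow{\ \partial\ }&\underline\pi_{\bar W-1}(P_{a+1}Y/P_{b+1}Y)&\xleftarrow{\ j\ }&E^{\bar W-1,b}(Y).
\end{array}
$$
The two middle vertical maps are isomorphisms by Lemma 3 and (4). They identify $\partial x$ with $\partial x'$, and $jy$ with $jy'$. Now apply (5) to the top and bottom rows. The lengths of the two differentials are $qb-qa+1=qr-(q-1)$ and $b-a+1=r$. ∎

This completes the proof of the theorem.

## 5. The original statements

**The tower equivalence.** Inflate (a) from $G/K$ to $G$ and smash with $\widetilde E\mathcal F$. The result is the equivalence of localized towers in [MSZ, Theorem 4.1]. Their $k$-fold doubling is the reindexing $c\mapsto\lceil c/q\rceil$.

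**The $RO(G)$-graded shearing.** Theorem 6.2 of [MSZ] concerns stems $W=V+\ell$, where $V\in RO(G)$ and $\ell=t-s\ge0$. Write $s'$ for the filtration for $X$, and $s$ for the filtration for $Y$. Their two regions are
$$s'\ge(q-1)\ell+\mu(V)-|V|\qquad\text{and}\qquad s\ge\mu(V)/q-|\bar V|.$$
The slice degrees are $c=|V|+\ell+s'$ and $a=|\bar V|+\ell+s$. So the regions become
$$c\ge\mu(V)+q\ell\qquad\text{and}\qquad qa\ge\mu(V)+q\ell.$$
Since $\mu(V+\ell)\le\mu(V)+q\ell$, our theorem applies throughout these regions. The equation $c=qa$ reads
$$s'=\bigl(q|\bar V|-|V|\bigr)+(q-1)(t-s)+qs,$$
which is their shearing formula.

**The main theorem.** Take $V=0$, $q=2$ and $I=\{1,\dots,m\}$. The region for $X$ is $s'\ge\ell\geq 0$, on or above the line of slope 1. The region for $Y$ is $s\ge0$, $\ell\ge0$.

By (3), the $a$-slice of either spectrum is the smash product of $H\underline{\mathbb Z}_{(2)}$ with an equivariant CW complex of dimension at most $a$. Its integer-graded homotopy therefore lies in degrees $0,\dots,a$. So neither spectral sequence has classes in negative stems, and the region for $Y$ is its entire integer-graded spectral sequence.

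We obtain the shearing isomorphism $d_{2r-1}\leftrightsquigarrow d_r$ between the slice spectral sequence of $BP^{((G))}\langle m\rangle$ on or above the line of slope 1 and the slice spectral sequence of $BP^{((G/C_2))}\langle m\rangle$. This is [MSZ, Theorem A].

## References

[ABGHLM] V. Angeltveit, A. Blumberg, T. Gerhardt, M. Hill, T. Lawson, M. Mandell, *Topological cyclic homology via the norm*, Doc. Math. 23 (2018).

[BH] T. Bachmann, M. Hoyois, *Norms in motivic homotopy theory*, Astérisque 425 (2021).

[BHLSZ] A. Beaudry, M. Hill, T. Lawson, X. D. Shi, M. Zeng, *On the slice spectral sequence for quotients of norms of Real bordism*, J. Topol. 18 (2025), e70015.

[BHSZ] A. Beaudry, M. Hill, X. D. Shi, M. Zeng, *Models of Lubin–Tate spectra via Real bordism theory*, Adv. Math. 392 (2021), 108020.

[CE] H. Cartan, S. Eilenberg, *Homological Algebra*, Princeton University Press, 1956.

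[HHR] M. Hill, M. Hopkins, D. Ravenel, *On the nonexistence of elements of Kervaire invariant one*, Ann. of Math. 184 (2016), 1–262.

[HY] M. Hill, C. Yarnall, *A new formulation of the equivariant slice filtration with applications to $C_p$-slices*, Proc. Amer. Math. Soc. 146 (2018), 3605–3614.

[LMS] L. G. Lewis, J. P. May, M. Steinberger, *Equivariant Stable Homotopy Theory*, Lecture Notes in Math. 1213, Springer, 1986.

[MSZ] L. Meier, X. D. Shi, M. Zeng, *Transchromatic phenomena in the equivariant slice spectral sequence*, arXiv:2403.00741.

[MSZ2] L. Meier, X. D. Shi, M. Zeng, *A stratification of the equivariant slice filtration*, arXiv:2310.12105.

[QZ] R. Quinn, Q. Zhu, *Structured quotients in Real homotopy theory*, arXiv:2606.25898.

[U] J. Ullman, *On the slice spectral sequence*, Algebr. Geom. Topol. 13 (2013), 1743–1755.

[W] Y. Wu, *Burklund–Lin–Wang–Xu methods in the cofiber-of-tau formalism and applications to equivariant slice differentials*, arXiv:2606.02779.
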